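\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SOrth}{SO}
\DeclareMathOperator{\Uni}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Th}{Th}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\St}{\mathrm{P}}

\title[The topology of compact generalized hexagons]{The 1:3 ratio without a Lie group and the topology of compact generalized hexagons}
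\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two spheres with radii in the ratio 1:3, rolling along great circles, give a model of the real split Cayley hexagon up to finite coverings. We prove that the point, line, and flag spaces of every finite-dimensional compact connected generalized hexagon are, up to duality, homeomorphic to those of this hexagon or of its complex counterpart. In particular, the topological parameters $(4,4)$, which the work of Knarr and Kramer left open, do not occur. No symmetry or smoothness is assumed: we recover the 1:3 ratio and the root diagram of $\mathrm{G}_2$ from two families of spheres in the flag space. The same method rules out generalized quadrangles with parameters $(4,4)$, as well as the undecided entries $A_4(4)$ and $A_6(4)$ in the Grove--Halperin classification of double mapping cylinders.
\end{abstract}

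\maketitle

\section{Introduction}
The incidence geometry of the exceptional Lie group of rank two has a mechanical model. Take two spheres with radii in the ratio 1:3. Call each way of placing them in contact a point, and call each motion that rolls them together along great circles a line. Up to finite coverings, the result is the real split Cayley hexagon; see \cite{BorMontgomery}, \cite{BaezHuerta}, and \cite{Erickson}. Suppose now that we forget the spheres and the group, and keep only the incidence axioms together with a compact connected topology. It turns out that the underlying spaces can still be recognized.

\begin{theoremA}
Let $\Pt$, $\Ln$, and $\Fl$ be the point, line, and flag spaces of a compact connected generalized hexagon of finite covering dimension. After possibly exchanging points with lines, there is a field $\mathbb{K}\in\{\mathbb{R},\mathbb{C}\}$ such that each of the bundles $\Fl\to\Pt$ and $\Fl\to\Ln$ is topologically isomorphic to the corresponding bundle for the split Cayley hexagon over $\mathbb{K}$.

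In particular, either $\Pt$ and $\Ln$ are both homeomorphic to $\mathbb{RP}^2\times\Sph^3$, or they are homeomorphic to the two complex flag varieties of $\mathrm{G}_2$ of complex dimension $5$.
\end{theoremA}

The two isomorphisms are not claimed to agree on $\Fl$, so this is a theorem about the spaces and not about the incidence structure.

What was known about these spaces? Knarr \cite{Knarr} (for manifolds) and Kramer \cite{KramerThesis} (in general) showed that the flag space of a finite-dimensional compact connected polygon lies in a homotopy sphere in much the same way that an isoparametric hypersurface lies in a round one. Results of M\"unzner \cite{Munzner} and of Grove and Halperin \cite{GroveHalperin} then imply that the lines of a hexagon are homotopy spheres of dimension $1$, $2$, or $4$. The last value would give a kind of quaternionic hexagon with a $20$-dimensional point space. It has been excluded under additional hypotheses: by Abresch \cite{Abresch} for isoparametric hypersurfaces, by Grove and Halperin \cite{GroveHalperin} for Dupin hypersurfaces, and in \cite{GKK} and \cite{KramerThesis} for hexagons with transitive automorphism groups. As for homeomorphism types, Fang \cite{Fang} determined those of Dupin hypersurfaces with six principal curvatures, and Kramer identified certain low-dimensional Schubert varieties of polygons in \cite{KramerThesis}. The analogue of Theorem A for the point spaces of projective planes whose lines are manifolds is proved in \cite{KramerPlanes}.

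The quaternionic case belongs to an older question. Grove and Halperin considered a space $E$ with two spherical fibrations and listed, under a finiteness hypothesis, the possible rational homotopy types for the homotopy fiber of the inclusion of $E$ into the double mapping cylinder. Their list is a basic tool in the study of double disk bundles; see, for example, \cite{DGK}. It includes two entries,
\[A_4(4)\times\Omega\Sph^{17}\qquad\text{and}\qquad A_6(4)\times\Omega\Sph^{25},\]
which they excluded for Dupin hypersurfaces and for group actions, but not in general. To our knowledge these cases have remained undecided, and we settle them here.

\begin{theoremB}
Neither $A_4(4)\times\Omega\Sph^{17}$ nor $A_6(4)\times\Omega\Sph^{25}$ occurs as the rational homotopy type of the homotopy fiber for a pair of $\Sph^4$-fibrations. Moreover, no finite-dimensional compact connected generalized quadrangle or hexagon has topological parameters $(4,4)$.
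\end{theoremB}

Our argument has a parallel in Erickson's explanation of the 1:3 ratio in \cite{Erickson}. He passes to a maximal compact subgroup $K$ and traces the ratio back to a single count: the circles belonging to a short root and to the long root perpendicular to it meet exactly twice. In lattice terms, such a perpendicular pair spans a sublattice of index two. We will see that this statement still makes sense when there is no group. The two families of spheres in the flag space determine a lattice of rank two in cohomology, and each family gives a perpendicular pair of index two in that lattice.

The index is then used at two primes. Modulo $3$, a perpendicular pair is a basis. This forces the associated reflection to commute with the Steenrod operation $\St^1$, even though no map of spaces is known to induce that reflection, and $4$-dimensional spheres cannot tolerate this. Modulo $2$, the two members of a pair agree. This is the condition needed to rebuild the isotropy subgroups of $K$ as structure groups, which lets us compare an arbitrary hexagon with the classical one.

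Section \ref{background} collects the facts that we need about polygons and surgery. In Section \ref{building} we construct the root diagram and find the 1:3 ratio in it, and in Section \ref{proofs} we prove Theorem B and then Theorem A.

\section{Some background on compact polygons}\label{background}
Our references for polygons are \cite{KramerThesis} and \cite{VanMaldeghem}. Nothing in this section is new.

\subsection{Generalities for compact polygons}
\begin{definition}
For $n\geq3$, a \emph{generalized $n$-gon} consists of a set $\Pt$ of points, a set $\Ln$ of lines, and a set $\Fl\subseteq\Pt\times\Ln$ of flags, such that the bipartite incidence graph has diameter $n$, girth $2n$, and all valencies at least $3$. It is \emph{compact} when $\Pt$ and $\Ln$ carry compact Hausdorff topologies for which $\Fl$ is closed. It is \emph{connected} or \emph{finite-dimensional} when $\Pt$ is.
\end{definition}

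\begin{theorem}[Knarr \cite{Knarr}, Kramer {\cite[Chapters 2 and 3]{KramerThesis}}]\label{KK}
In a finite-dimensional compact connected generalized $n$-gon, the projections $\Fl\to\Ln$ and $\Fl\to\Pt$ are locally trivial bundles whose fibers are homotopy equivalent to spheres $\Sph^p$ and $\Sph^q$. If $n=6$, then $p=q\in\{1,2,4\}$. Whenever $p=q=k$, the following hold.
\begin{enumerate}
\item The spaces $\Pt$ and $\Ln$ are compact ANR homology manifolds of dimension $(n-1)k$, so they satisfy Poincar\'e duality.
\item The double mapping cylinder of $\Pt\leftarrow\Fl\to\Ln$ is homotopy equivalent to $\Sph^{nk+1}$.
\item If $k\leq2$, then the fibers are homeomorphic to $\Sph^k$, and $\Pt$, $\Ln$, and $\Fl$ are topological manifolds.
\end{enumerate}
\end{theorem}

The numbers $(p,q)$ are the \emph{topological parameters} of the polygon. Part (3) comes from the facts that ANR homology manifolds of dimension at most $2$ are manifolds and that the three spaces are locally products of open subsets of the fibers.

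\subsection{The split Cayley hexagons}\label{classical}
For $k=1$, let $K\simeq\SOrth(4)$ be a maximal compact subgroup of the adjoint split real group of type $\mathrm{G}_2$. For $k=2$, let $K$ be the compact group $\mathrm{G}_2$ inside the complex one. The corresponding split Cayley hexagon has parameters $(k,k)$, and its point, line, and flag spaces are $K/K_1$, $K/K_2$, and $K/M$. Here $K_1$ and $K_2$ are the intersections of $K$ with the two standard maximal parabolic subgroups, and $M=K_1\cap K_2$. We will use three standard facts about these groups.

First, each $K_i$ is isomorphic to $\Orth(2)$ for $k=1$ and to $\Uni(2)$ for $k=2$, with $M$ as its diagonal subgroup. Thus $K_i/M$ is the unit sphere in the $(k+1)$-dimensional representation $V_i$ of $K_i$ on trace-free symmetric or Hermitian matrices.

Second, $M$ acts on the tangent space of $K_i/M$ through a simple root $\beta_i$, with $\beta_1$ long and $\beta_2$ short. The simple roots form a basis for the character group of $M$, which is $\FF_2^2$ for $k=1$ and $\ZZ^2$ for $k=2$. The determinants of $K_1$ and $K_2$ may be taken to restrict to $\beta_1+2\beta_2$ and $2\beta_1+3\beta_2$. These are the roots perpendicular to $\beta_1$ and $\beta_2$, respectively.

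Third, $K$ acts with cohomogeneity one on the unit sphere $\Sph^{6k+1}$ in the Cartan complement of its Lie algebra. The principal orbits are copies of $K/M$, and the singular orbits are the $K/K_i$, with slice representations $V_i$.

\begin{example}
For $k=1$, the space $K/K_1$ is the one that carries the geometry of rolling spheres in \cite{Erickson}, and the fibers of $K/M\to K/K_2$ project to the rolling motions along great circles. One of the two normal subgroups $\Sp(1)<K$ acts freely on $\Sph^7$. This makes each $K/K_i$ a principal $\Sp(1)$-bundle over $\SOrth(3)/\Orth(2)=\mathbb{RP}^2$, and so $K/K_i\cong\mathbb{RP}^2\times\Sph^3$.
\end{example}

\subsection{A criterion for homeomorphism}\label{surgerysetup}
Let $B$ be a closed topological manifold and $B^\circ$ a closed connected smooth manifold, each embedded in $\Sph^N$ with a normal vector bundle, denoted by $\nu$ and $\nu^\circ$. Write $c:\Sph^N\to\Th(\nu)$ and $c^\circ:\Sph^N\to\Th(\nu^\circ)$ for the collapse maps onto the Thom spaces. Suppose that $h:B\to B^\circ$ is a homotopy equivalence covered by a bundle map $\hat h:\nu\to\nu^\circ$.

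Atiyah duality identifies the stable homotopy group $\pi_N^s(\Th(\nu^\circ))$ with $[B^\circ,\Omega^\infty\Sph^\infty]$, and it sends the multiples of $c^\circ$ to constant maps. It sends $\Th(\hat h)\circ c$ to a map
\[\theta:B^\circ\to\mathrm{G}\]
into the components of degree $\pm1$. Up to sign, the normal invariant of $h$ is the image of $\theta$ in $[B^\circ,\mathrm{G}/\mathrm{TOP}]$; see \cite[Section 2]{MTW}. The duality is natural: for a compact submanifold $U\subseteq B^\circ$ of codimension zero, restriction to $U$ corresponds to collapsing further onto $\Th(\nu^\circ|_U)/\Th(\nu^\circ|_{\partial U})$.

\begin{lemma}\label{surgery}
The map $h$ is homotopic to a homeomorphism in each of the following cases.
\begin{enumerate}
\item $B^\circ$ is simply connected of dimension $10$, and $\theta$ is homotopic to a constant.
\item $B^\circ=\mathbb{RP}^2\times\Sph^3$, and the restriction of $\theta$ to the $2$-skeleton of a triangulation is homotopic to a constant.
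\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the normal invariant is zero. In (2), the remaining obstructions to its vanishing lie in $H^j(B^\circ;\pi_j(\mathrm{G}/\mathrm{TOP}))$ for $j=3,4,5$. The coefficient groups are $0$, $\ZZ$, and $0$, and $H^4(\mathbb{RP}^2\times\Sph^3;\ZZ)=0$, so the normal invariant is zero here too.

The relevant Whitehead groups vanish. By the topological surgery exact sequence \cite{KirbySiebenmann,Wall}, the class of $h$ in the structure set is therefore obtained from the identity by the action of a Wall group. In (1), this group is $L_{11}(1)=0$. In (2), it is $L_6(\ZZ/2,-)$, which is the image of $L_6(1)$ by \cite[Theorem 13A.1]{Wall}. The simply connected Wall groups act trivially on topological structure sets, so $h$ represents the same class as the identity in both cases.
\end{proof}

\section{Building a root diagram from two families of spheres}\label{building}
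We now put the Lie groups aside. The ring structure and the reflections in this section go back to M\"unzner \cite{Munzner} and Grove and Halperin \cite{GroveHalperin}, and the structure constants are familiar from rank two Kac--Moody flag varieties \cite{Kitchloo}. We derive the few formulas that we need, since we need them over the integers. The additional observation is the second half of Lemma \ref{reflections}.

\subsection{Pairs of spherical fibrations}
\begin{definition}
For $k\geq1$, a \emph{pair of $\Sph^k$-fibrations} is a diagram $B_1\leftarrow E\to B_2$ of path-connected spaces in which both maps have homotopy fiber weakly equivalent to $\Sph^k$. Write $D$ for its double mapping cylinder. The \emph{homotopy fiber of the pair} is the homotopy fiber $\Phi$ of the inclusion $E\to D$.
\end{definition}

Let $\Phi_i$ be the homotopy fiber of $B_i\to D$. The maps $\Phi\to\Phi_i$ again have homotopy fiber $\Sph^k$, and their double mapping cylinder is weakly contractible by Mather's cube theorem \cite{Mather}. It follows that $\Phi$ and the $\Phi_i$ are path-connected. For $k\geq2$, van Kampen's theorem shows that they are simply connected.

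From here on, cohomology has coefficients in $\ZZ$ when $k$ is even and in $\FF_2$ when $k$ is odd, unless we say otherwise. For even $k$, we fix orientations of the two fibrations. Put
\[H:=H^*(\Phi)\qquad\text{and}\qquad R_i:=H^*(\Phi_i).\]
By the Mayer--Vietoris sequence, $H^j=R_1^j\oplus R_2^j$ for $j>0$. In particular, each $R_i$ is a subring of $H$. The Gysin sequence then shows that integration over the fiber is a surjective $R_i$-linear map
\[\partial_i:H\to R_i\]
of degree $-k$ with kernel $R_i$. Hence $\partial_1$ maps $R_2^j$ isomorphically onto $R_1^{j-k}$ for each $j>0$, and symmetrically for $\partial_2$.

By induction, $R_1$ and $R_2$ are free of rank one in each degree divisible by $k$, and they vanish in all other degrees. We choose generators $u_j\in R_1^{jk}$ and $v_j\in R_2^{jk}$ by requiring
\[u_0=v_0=1,\qquad\partial_2u_j=v_{j-1},\qquad\partial_1v_j=u_{j-1},\]
and we abbreviate $x:=u_1$ and $y:=v_1$. The ring $H$ is commutative. It is free over $R_1$ on $\{1,y\}$ and free over $R_2$ on $\{1,x\}$.

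\begin{definition}
The \emph{Cartan numbers} of the pair are the coefficients $a$ and $b$ in $x^2=au_2$ and $y^2=bv_2$. Its \emph{simple roots} are
\[\alpha_1:=2y-bx\qquad\text{and}\qquad\alpha_2:=2x-ay.\]
\end{definition}

Exchanging the two fibrations exchanges $a$ and $b$, and reversing one orientation changes the signs of both. For sphere bundles of vector bundles, $\alpha_i$ is the Euler class of the tangent bundle along the $i$th family of spheres, as we will check in Lemma \ref{euler}. So $-b$ and $-a$ are intersection numbers: they count the zeros of a section of this bundle over a sphere of the other family.

\begin{lemma}\label{table}
The following identities hold in $H$:
\begin{gather*}
xy=u_2+v_2,\qquad yu_2=v_3+bu_3,\qquad xv_2=u_3+av_3,\\
xu_2=(ab-1)u_3,\qquad yv_2=(ab-1)v_3,\\
\alpha_1^2=b(ab-4)u_2,\qquad\alpha_2^2=a(ab-4)v_2,\\
u_2^2=(ab-1)(ab-2)u_4,\qquad\partial_2(u_3^2)=a(ab-3)v_2v_3.
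\end{gather*}
\end{lemma}
\begin{proof}
In a class of degree $jk>0$, the map $\partial_1$ detects the coefficient of $v_j$ and $\partial_2$ detects the coefficient of $u_j$. Since $\partial_1(xy)=x$ and $\partial_2(xy)=y$, we get $xy=u_2+v_2$. In the same way,
\[yu_2=v_3+eu_3,\quad xv_2=u_3+e'v_3,\quad xu_2=du_3,\quad yv_2=d'v_3\]
for some coefficients $e,e',d,d'$. Computing $x^2y$ as $ayu_2$ and as $x(u_2+v_2)$ gives $e'=a$ and $d=ae-1$. Computing $xy^2$ in two ways gives $e=b$ and $d'=be'-1$. This proves the first two lines, and the third follows by expanding the squares.

For the last line, write $f\in H$ as $r+tx$, with $r\in R_2$ and $t=\partial_2f$. Because $x^2=axy-av_2$, we have
\[\partial_2(f^2)=2rt+ayt^2=(\partial_2f)(2f-\alpha_2\,\partial_2f).\]
The identities already proved give
\[2u_2-\alpha_2y=(ab-2)v_2\qquad\text{and}\qquad2u_3-\alpha_2v_2=a(ab-3)v_3.\]
Taking $f=u_2$ yields $\partial_2(u_2^2)=(ab-1)(ab-2)v_3$, which determines $u_2^2\in R_1$. Taking $f=u_3$ yields the final identity.
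\end{proof}

\subsection{The perpendicular pairs}
Let $k$ be even. The classes $x$ and $\alpha_1$ span a sublattice of index two in $H^k$, and so do $y$ and $\alpha_2$. These pairs resemble the two circles that meet twice in \cite[Section 4.3]{Erickson}. Each pair is perpendicular, in the sense that a reflection fixes one member and negates the other.

\begin{lemma}\label{reflections}
For $k$ even, $s_i(f):=f-\alpha_i\,\partial_if$ defines a ring automorphism of $H$ that fixes $R_i$ and negates $\alpha_i$. For every odd prime $p$, the induced automorphism of $H/pH=H^*(\Phi;\FF_p)$ commutes with the Steenrod operation $\St^1$.
\end{lemma}
\begin{proof}
We have $\partial_i\alpha_i=2$. Once $2$ is invertible, we therefore get a decomposition
\[H=R_i\oplus R_i\alpha_i,\qquad\text{with}\quad s_i(r+t\alpha_i)=r-t\alpha_i.\]
Since $\alpha_i^2\in R_i$ by Lemma \ref{table}, this involution is multiplicative. As $H$ is torsion-free, the same is true over $\ZZ$.

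The decomposition also holds modulo $p$. The operation $\St^1$ is a derivation, and it preserves $R_i/pR_i=H^*(\Phi_i;\FF_p)$ by naturality. Write $\St^1\alpha_i=r+t\alpha_i$. Then
\[\St^1(\alpha_i^2)=2t\alpha_i^2+2r\alpha_i\]
lies in $R_i/pR_i$, so $r=0$. Thus $\St^1$ preserves both summands, which are the eigenspaces of $s_i$.
\end{proof}

On an isoparametric hypersurface, the reflections are induced by diffeomorphisms \cite{HPT}, so they commute with every cohomology operation. The lemma shows that, for $\St^1$, no such maps are needed.

\subsection{Where the ratio appears}
Consider a finite-dimensional compact connected $n$-gon with parameters $(k,k)$. We view it as a pair of $\Sph^k$-fibrations, with $E=\Fl$ and $\{B_1,B_2\}=\{\Pt,\Ln\}$. By Theorem \ref{KK}, the maps $\Phi\to\Fl$ and $\Phi_i\to B_i$ have homotopy fiber $\Omega\Sph^{nk+1}$. They therefore induce isomorphisms on fundamental groups and on cohomology in degrees less than $nk$. In this range, we use the same names for corresponding classes.

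\begin{proposition}\label{ratio}
For a hexagon, $a$ and $b$ are both odd, and $ab=3$ when $k$ is even. For a quadrangle with $k$ even, $ab=2$.
\end{proposition}
\begin{proof}
For a hexagon, Poincar\'e duality on the $5k$-dimensional spaces $B_i$ gives $u_2u_3=\pm u_5$ and $v_2v_3=\pm v_5$. By Lemma \ref{table},
\[\pm(ab-1)u_5=(ab-1)u_2u_3=xu_2^2=(ab-1)(ab-2)xu_4.\]
The right side vanishes modulo $2$, so $ab$ is odd. Next, $u_3^2=0$, since it is pulled back from $H^{6k}(B_1)=0$. The last identity of Lemma \ref{table} now gives $a(ab-3)=0$. For even $k$ this is an equation in $\ZZ$ with $a\neq0$, so $ab=3$.

For a quadrangle, Poincar\'e duality gives $xu_2=\pm u_3$, so $ab-1=\pm1$. We also have $u_2^2=0$, because $H^{4k}(B_1)=0$. Hence $ab=2$.
\end{proof}

For a hexagon with $k$ even, we may and will arrange that $(a,b)=(1,3)$. The perpendicular pair $\{x,\alpha_1\}$ then satisfies
\[\alpha_1^2=-3x^2,\]
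which is the form that the 1:3 ratio takes here. We also have
\begin{equation}\label{weights}
x=\alpha_1+2\alpha_2\qquad\text{and}\qquad y=2\alpha_1+3\alpha_2,
\end{equation}
in agreement with the determinant characters of Section \ref{classical}. For $k=1$, we simply have $\alpha_1=x$ and $\alpha_2=y$, so \eqref{weights} holds in that case too.

\section{Proofs of the main theorems}\label{proofs}
We first use the perpendicular pairs at the prime $3$ to prove Theorem B. This leaves the hexagons with $k=1$ or $k=2$. For those, we rebuild the isotropy subgroups in Section \ref{isotropy}, obtain homotopy equivalences with the classical spaces in Section \ref{comparison}, and improve them to homeomorphisms in Section \ref{homeo}.

\subsection{Four-dimensional spheres do not admit the ratio}
\begin{theorem}\label{nofour}
The Cartan numbers of a pair of $\Sph^4$-fibrations never satisfy $ab\in\{2,3\}$.
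\end{theorem}
\begin{proof}
Suppose that they do. After exchanging the fibrations and reversing an orientation if necessary, we have $a=1$ and $b\in\{2,3\}$. Then $u_2=x^2$ and $v_2=xy-x^2$, so $H^8$ is spanned by products of classes in $H^4$.

The automorphism $w:=s_1s_2$ acts on $H^4$ by
\[w(x)=(b-1)x-y\qquad\text{and}\qquad w(y)=bx-y,\]
with determinant $1$ and trace $b-2$. By the Cayley--Hamilton theorem, $w^2=-1$ on $H^4$ when $b=2$, and $w^3=-1$ on $H^4$ when $b=3$. In both cases, the ring automorphism $w^b$ acts by $-1$ on $H^4$, and hence by $+1$ on $H^8$.

Now reduce modulo $3$. The operation $\St^1$ maps $H^4(\Phi;\FF_3)$ to $H^8(\Phi;\FF_3)$ and commutes with $w^b$ by Lemma \ref{reflections}. Therefore $\St^1x=-\St^1x$, so $\St^1x=0$. Since $x$ has degree $4$, we have $\St^2x=x^3$, and the Adem relation $\St^1\St^1=2\St^2$ gives
\[2x^3=\St^1\St^1x=0\quad\text{in }H^{12}(\Phi;\FF_3).\]
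However, $x^3=(b-1)u_3$ by Lemma \ref{table}, and $b-1\in\{1,2\}$ is nonzero modulo $3$. This is a contradiction.
\end{proof}

\begin{example}
The flag space of the quaternionic projective plane has $ab=1$, and there $\St^1x\neq0$. It escapes the argument because $w$ has order $3$ on $H^4$, so that the group generated by the two reflections does not contain $-1$.
\end{example}

\begin{proof}[Proof of Theorem B]
The statement about polygons follows from Proposition \ref{ratio} and Theorem \ref{nofour}.

For the other statement, recall from \cite{GroveHalperin} that $A_4(4)$ and $A_6(4)$ have rational cohomology algebras
\[\mathbb{Q}[X,Y]/(X^4,X^2+Y^2)\qquad\text{and}\qquad\mathbb{Q}[X,Y]/(X^6,X^2+3Y^2),\]
with $X$ and $Y$ of degree $4$. If $\Phi$ had one of the two rational homotopy types in question, then one of these would be the subalgebra generated by $H^4(\Phi;\mathbb{Q})$. In particular, every nonzero quadratic relation between $x$ and $y$ would be a definite form, and some product of four classes of degree $4$ would be nonzero.

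The first property rules out $x^2=0$ and $y^2=0$, so $a$ and $b$ are nonzero. Lemma \ref{table} gives the relation
\[bx^2-ab\,xy+ay^2=0,\]
which is definite only if $0<ab<4$. If $ab=1$, then $x^3=y^3=0$ by Lemma \ref{table}, and multiplying the relation by $x^2$ gives $x^2y^2=0$. All fourfold products would then vanish, contrary to the second property. So $ab\in\{2,3\}$, which Theorem \ref{nofour} forbids.
\end{proof}

\subsection{Recovering the isotropy subgroups}\label{isotropy}
For the rest of the paper, fix a finite-dimensional compact connected hexagon. We now know that its parameters are $(k,k)$ with $k\in\{1,2\}$. Let $K$, $K_i$, $M$, and $V_i$ be as in Section \ref{classical} for this value of $k$.

The inclusion of $\Orth(k+1)$ into the homeomorphism group of $\Sph^k$ is a homotopy equivalence. This is elementary for $k=1$ and is due to Kneser \cite{Kneser} for $k=2$. Hence $\Fl\to B_i$ is the unit sphere bundle of a vector bundle $\nu_i$ of rank $k+1$. The pullback of $\nu_i$ to $\Fl$ is the sum of a trivial line bundle and the bundle $\tau_i$ tangent to the fibers. For $k=2$, we orient these bundles compatibly with $\partial_i$.

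\begin{lemma}\label{euler}
For $k=2$, we have $e(\tau_i)=\alpha_i$, and $w_2(\nu_1)$ and $w_2(\nu_2)$ are the reductions of $x$ and $y$ modulo $2$. For $k=1$, we have $w_1(\nu_1)=x$, $w_1(\nu_2)=y$, and $w_2(\nu_i)=0$.
\end{lemma}
\begin{proof}
We treat $i=1$; the other case is the same. Recall that pullback from $B_1$ to $\Fl$ is injective in the degrees involved, also modulo $2$.

For $k=2$, we have $\partial_1e(\tau_1)=2$, so $e(\tau_1)=\alpha_1+r$ for some $r\in R_1$. The class $e(\tau_1)^2=p_1(\nu_1)$ lies in $R_1$, and applying $\partial_1$ to it gives $4r=0$. Thus $r=0$. Since $b$ is odd, $w_2(\nu_1)\equiv\alpha_1\equiv x$ modulo $2$.

For $k=1$, the pullback of $\nu_1$ has a nowhere zero section, so $w_2(\nu_1)=0$. The coboundary $\delta y$ is the Thom class of $\nu_1$, and
\[\delta(y^2)=\delta\,\mathrm{Sq}^1y=\mathrm{Sq}^1\delta y=w_1(\nu_1)\,\delta y.\]
In other words, $w_1(\nu_1)=\partial_1(y^2)=bx=x$.
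\end{proof}

We can now construct a space $Z$ to play the role of $K$. It has no multiplication, but it does carry the right translations by $K_1$ and $K_2$.

\begin{proposition}\label{frames}
There is a principal $M$-bundle $Z\to\Fl$ such that, for each $i$, the action of $M$ extends to an action of $K_i$ making $Z\to B_i$ a principal $K_i$-bundle with $Z\times_{K_i}V_i=\nu_i$.
\end{proposition}
\begin{proof}
Suppose that we lift the structure group of $\nu_i$ to $K_i$, obtaining a principal bundle $Z_i\to B_i$. Then $Z_i/M$ is the sphere bundle $\Fl$, so $Z_i$ is also a principal $M$-bundle over $\Fl$. Such bundles are classified by their characteristic homomorphisms $\lambda_i$ from the character group of $M$ to $H^k(\Fl)$. It is therefore enough to choose the lifts so that both $\lambda_1$ and $\lambda_2$ send $\beta_1$ to $\alpha_1$ and $\beta_2$ to $\alpha_2$, for then we can identify $Z_1$ with $Z_2$ over $\Fl$. The bundle associated to $Z_i$ by $\beta_i$ is $\tau_i$, so $\lambda_i(\beta_i)=\alpha_i$ is automatic by Lemma \ref{euler}. (For $k=2$, we orient $V_i$ according to $\beta_i$.)

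Let $k=2$. The representation $V_i$ and the determinant define the double cover
\[K_i\simeq\Uni(2)=\Spin^c(3)\to\SOrth(3)\times\Uni(1).\]
By Lemma \ref{euler}, $\nu_1$ has a $\Spin^c$ structure with determinant class $x$. For this lift, \eqref{weights} gives
\[\lambda_1(\beta_1+2\beta_2)=x=\alpha_1+2\alpha_2.\]
As $H^2(\Fl)$ is torsion-free, $\lambda_1(\beta_2)=\alpha_2$. Likewise, $\nu_2$ has a $\Spin^c$ structure with determinant class $y=2\alpha_1+3\alpha_2$, and for this lift $\lambda_2(\beta_1)=\alpha_1$.

Let $k=1$. The homomorphism $K_1\to\Orth(V_1)$ is a double cover with central kernel $\{\pm1\}$. It is nontrivial over the rotations and splits over each reflection, so its class in $H^2(B\Orth(2);\FF_2)$ is $w_2$. Hence a lift exists by Lemma \ref{euler}. The only nontrivial character of $M$ that kills $-1\in K_1$ is $\beta_1$, so $\beta_2(-1)=-1$. The double cover of $\Fl$ associated to $\beta_2$ is therefore nontrivial over each fiber $K_1/M$, which means that $\lambda_1(\beta_2)\in\{y,x+y\}$. Twisting the lift by the $\{\pm1\}$-bundle over $B_1$ with class $x$ adds $x$ to $\lambda_1(\beta_2)$. So we can arrange that $\lambda_1(\beta_2)=y=\alpha_2$. The argument for $\nu_2$ is symmetric.
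\end{proof}

\subsection{Comparing $Z$ with the maximal compact subgroup}\label{comparison}
Let $X$ be one of the spaces $Z$, $K$, and $Z\times K$. Each carries free right actions of $K_1$ and $K_2$ that agree on $M$, with the diagonal actions in the last case. Let $N_i(X)$ be the unit disk bundle of $X\times_{K_i}V_i$. Its boundary is $X/M$, so we can form
\[D(X):=N_1(X)\cup\bigl(X/M\times[0,1]\bigr)\cup N_2(X).\]
By Section \ref{classical}, $D(K)$ is the sphere $\Sph^{6k+1}$. The space $D(Z)$ is the double mapping cylinder of our hexagon. It is a closed topological manifold and a homotopy sphere, so it too is homeomorphic to $\Sph^{6k+1}$ by the generalized Poincar\'e conjecture.

The two projections from $Z\times K$ induce maps
\[D(Z)\xleftarrow{\ \rho\ }D(Z\times K)\xrightarrow{\ \chi\ }D(K).\]
Over each of the three pieces, these are associated bundles, and they are products in the collar directions. Thus $\chi$ is a fiber bundle with fiber $Z$, while $\rho$ is a principal bundle for the action of $K$ by left translation.

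Fix a closed coordinate ball $\Delta\subset\Fl\times(0,1)$ and let $D'$ be the complement of its interior in $D(Z)$. Since $D'$ is contractible, $\rho$ has a section $\sigma$ over $D'$. When $k=2$, we take $\sigma$ to be defined over all of $D(Z)=\Sph^{13}$, which is possible because $\pi_{12}(\mathrm{G}_2)=0$ by \cite{Mimura}.

After a homotopy of sections, we may assume that $\sigma$ is constant along the fibers of both disk bundles. This means that
\[\sigma([z,v])=[z,\psi_i(z),v]\quad\text{on }N_i(Z)\]
for some $K_i$-equivariant map $\psi_i:Z\to K$. This map descends to a map
\[h_i:B_i=Z/K_i\to K/K_i,\]
which is covered by the bundle map $\hat h_i:[z,v]\mapsto[\psi_i(z),v]$.

\begin{lemma}\label{equivalence}
Each $h_i$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The map $\iota:z\mapsto[z,e,0]\in N_i(Z\times K)$ is the inclusion of a fiber of $\chi$. Since the base is $\Sph^{6k+1}$, it induces isomorphisms $\pi_j(Z)\to\pi_j(D(Z\times K))$ for $j\leq6k-1$. The inclusion of $\rho^{-1}(D')$ into $D(Z\times K)$ induces isomorphisms in the same range, because it is equivalent to the inclusion of a fiber of $\rho$. Hence so does $\iota$ as a map from $Z$ to $\rho^{-1}(D')$.

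The section $\sigma$ identifies $\rho^{-1}(D')$ with $D'\times K\simeq K$. Since
\[\iota(z)=\psi_i(z)^{-1}\cdot\sigma([z,0]),\]
the $K$-component of $\iota$ is $\psi_i$ followed by inversion. So $\psi_i$ induces isomorphisms on $\pi_j$ for $j\leq6k-1$. Comparing the homotopy sequences of the two principal $K_i$-bundles, we see that $h_i$ does too.

Finally, $B_i$ and $K/K_i$ are closed manifolds of dimension $5k\leq6k-1$, so they have the homotopy types of CW complexes of that dimension. By Whitehead's theorem, $h_i$ is a homotopy equivalence.
\end{proof}

\subsection{From homotopy equivalences to homeomorphisms}\label{homeo}
We are now in the situation of Section \ref{surgerysetup}, with $B_i\subset D(Z)$ and $K/K_i\subset D(K)$. To compare the collapse maps, we use
\[\Psi:=\chi\circ\sigma.\]
This map restricts to $\hat h_i$ on $N_i(Z)$. Wherever it is defined on $\Fl\times[0,1]$, it takes values in $K/M\times[0,1]$.

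\begin{lemma}\label{homeolemma}
Each $h_i$ is homotopic to a homeomorphism.
\end{lemma}
\begin{proof}
Let $k=2$. Then $\Psi$ is a map between $13$-spheres, and
\[\Th(\hat h_i)\circ c=c^\circ\circ\Psi.\]
This is a multiple of $c^\circ$, so $\theta$ is homotopic to a constant. Since $K/K_i$ is simply connected of dimension $10$, Lemma \ref{surgery}(1) applies.

Let $k=1$, so that $\Psi$ is only defined on $D'$. Let $Y$ be the $2$-skeleton of a smooth triangulation of $K/K_i\subset\Sph^7$. We claim that $\Psi$ extends over $\Delta$ in such a way that $\Psi(\Delta)$ misses $Y$.

The restriction of $\Psi$ to $\partial\Delta=\Sph^6$ takes values in $K/M\times[0,1]$, which is disjoint from $Y$. The universal cover of $K/M$ is $\Spin(4)=\Sph^3\times\Sph^3$, and $\pi_6(\Sph^3\vee\Sph^3)$ surjects onto $\pi_6(\Sph^3\times\Sph^3)$. So, up to homotopy in $K/M\times[0,1]$, this restriction factors through $\Sph^3\vee\Sph^3$. By general position, the complement of the $2$-complex $Y$ in $\Sph^7$ is $3$-connected. Hence $\Psi|_{\partial\Delta}$ is null-homotopic in $\Sph^7\setminus Y$, which proves the claim.

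Since $\Psi(\Delta)$ is compact, there are a compact codimension-zero neighborhood $U$ of $Y$ in $K/K_i$ and an $\varepsilon\in(0,1)$ such that the normal $\varepsilon$-disk bundle $T$ over $U$ misses $\Psi(\Delta)$. Let $c_U:\Sph^7\to T/\partial T$ be the collapse map. Then $c_U\circ\Psi$ agrees with $c_U\circ\hat h_i$ on $N_i(Z)$ and is constant elsewhere, so it represents $\theta|_U$. On the other hand, the extended $\Psi$ is a map between $7$-spheres, so $c_U\circ\Psi$ is a multiple of $c_U$. Thus $\theta|_U$ is homotopic to a constant, and Lemma \ref{surgery}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{KK} and Theorem B, the parameters are $(k,k)$ with $k\in\{1,2\}$. Take $\mathbb{K}=\mathbb{R}$ or $\mathbb{K}=\mathbb{C}$ accordingly, and label the two types of elements so that $\Pt=B_1$ and $\Ln=B_2$. By Lemma \ref{homeolemma}, $h_i$ is homotopic to a homeomorphism $h_i':B_i\to K/K_i$. The bundle $\nu_i$ is the pullback of $K\times_{K_i}V_i$ by $h_i$, so it is also isomorphic to the pullback by $h_i'$. Passing to unit sphere bundles gives a homeomorphism $\Fl\to K/M$ that covers $h_i'$.
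\end{proof}

\begin{remark}
The incidence axioms entered only through Theorem \ref{KK}. The same proof therefore applies to any smooth homotopy sphere of dimension $6k+1$ that is the union of two linear $(k+1)$-disk bundles over closed connected manifolds, glued along their boundaries. No such decomposition exists for $k=4$. For $k=1$ and $k=2$, the two base manifolds are homeomorphic to $K/K_1$ and $K/K_2$, and the common boundary is homeomorphic to $K/M$.
\end{remark}

\end{document}
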